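\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\setminus}

\title{Fairest Resolute Voting Rules, and Rules with Prescribed Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When no resolute voting rule is fair, how close to fair can one be? And which unequal distributions of power can a resolute rule produce? Dhar, Mittal and Thomas (2026) showed that a monotone, neutral, resolute rule for two candidates can give $n>1$ voters equal Shapley-Shubik indices exactly when $n$ is not a power of $2$. We strengthen their theorem in two ways.

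First, we determine for every $n$ the least possible gap between the largest and smallest index. For powers of $2$ it equals $2/\mathrm{lcm}(1,\dots,n-1)$, with the two exceptions $n=2$ and $n=8$. Second, we replace equal power by any distribution $x$ with $x_{\min}\ge\frac2n e^{-\gamma/x_{\max}}$, where $\gamma>0$ is an absolute constant. Such a distribution is attained exactly if and only if it meets two divisibility conditions. We also prove a counterpart for the Banzhaf index, where no divisibility condition arises. Both statements fail if $\gamma>\ln 2$.
\end{abstract}

\section{Introduction}

Suppose $n$ voters choose between two candidates, using a rule that is monotone, treats the candidates alike, and always names a winner. If $n$ is odd, Majority gives everyone the same power. If $n$ is even, evenly split votes must be settled somehow, and doing so may favor some voters over others.

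\citet{DMT26} determined when such favoritism can be avoided. Equal Shapley-Shubik indices are possible precisely when $n\notin\{2,4,8,16,\dots\}$, and equal Banzhaf indices precisely when $n\notin\{2,4,8\}$. Their results leave two questions open. How unequal must power be at the excluded sizes? And what happens if the goal is some other distribution of power, as it is when voters represent districts of different sizes?

We answer the first question for the Shapley-Shubik index $\varphi$ at every $n$. Let $L_n=\mathrm{lcm}(1,\dots,n)$. Define the \emph{gap} of a rule to be $\max_i\varphi_i-\min_i\varphi_i$, and let $\Delta(n)$ be the least gap of a resolute voting rule on $n$ voters.

\begin{theorem}\label{thm:gap}
We have $\Delta(2)=1$ and $\Delta(8)=1/105$. For every other $n\in\{4,16,32,64,\dots\}$,
\[\Delta(n)=\frac{2}{L_{n-1}}.\]
For all remaining $n$, we have $\Delta(n)=0$.
\end{theorem}

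The last sentence is the existence theorem of \citet{DMT26}. Since $L_{n-1}=e^{(1+o(1))n}$, the unavoidable gap is very small; for example, $\Delta(16)=1/180180$. Their rules follow Majority except on evenly split votes. At powers of $2$, the best rule of that form has gap $2^{-(1+o(1))n}$, which is exponentially larger than the optimum (see Section~\ref{sec:seeds}).

For the second question, call $x\in\R^n$ \emph{admissible} if its entries sum to $1$, and all the numbers
\[L_n\,x_i\qquad\text{and}\qquad L_{n-1}\,(x_i-x_j)\]
are even integers. For $n\ge3$ the uniform vector is admissible exactly when $L_n/n$ is even, that is, when $n$ is not a power of $2$. Over a wide range of targets, admissibility is the only obstruction.

\begin{theorem}\label{thm:ss}
There is an absolute constant $\gamma>0$ with the following property. Let $x\in\R^n$ have positive entries summing to $1$, and suppose that
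\[x_{\min}\ \ge\ \frac2n\,e^{-\gamma/x_{\max}}.\]
Then $x$ is the Shapley-Shubik vector of a resolute voting rule if and only if $x$ is admissible.
\end{theorem}

For large $n$ this covers, for instance, every $x$ with entries between $n^{-100}$ and $n^{-1/100}$. Banzhaf indices have no fixed sum, so for them we prescribe ratios.

\begin{theorem}\label{thm:bz}
There is an absolute constant $\gamma>0$ with the following property. Let $a_1,\dots,a_n$ be positive integers with
\[\sum_i a_i\ \le\ \exp\Big(\gamma\sum_i a_i^2/a_{\max}^2\Big).\]
Then some resolute voting rule has Banzhaf indices exactly proportional to $a_1,\dots,a_n$.
\end{theorem}

For uniform targets and large $n$, Theorems~\ref{thm:ss} and~\ref{thm:bz} reduce to the two main theorems of \citet{DMT26}. Neither holds with any $\gamma>\ln2$ (Proposition~\ref{prop:sharp}). We do not determine the best $\gamma$, and we do not classify targets outside the stated ranges.

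The common step in the proofs is arithmetic. Reversing the outcome on a coalition of size $k$ changes differences of Shapley-Shubik indices by multiples of $2/\big(k\binom{n-1}{k}\big)$. The sizes between $n/3$ and $n/2$ together generate every multiple of $2/L_{n-1}$. We therefore build rules in which many coalitions of all these sizes can be reversed independently. For Theorem~\ref{thm:gap}, cyclic symmetry cancels the side effects of planting these coalitions. For the other two theorems, the side effects are cancelled by choosing voting weights with a fixed-point argument.

\section{Preliminaries}

\subsection{Voting Rules and Power Indices}

Let $N$ be a set of $n$ voters. A \emph{fractional rule} is a function $F:2^N\to[0,1]$ with $F(\emptyset)=0$ that is \emph{monotone} ($F(S)\le F(T)$ for $S\subseteq T$) and \emph{neutral} ($F(S)+F(N\sm S)=1$). A (resolute) \emph{voting rule} is a fractional rule with values in $\{0,1\}$. A coalition \emph{wins} if its value is $1$ and \emph{loses} if its value is $0$. Two winning coalitions always intersect.

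Let $\mu^{(p)}$ be the law of a random set containing each voter independently with probability $p$, and put
\[\beta_i^{(p)}(F)=\E_{S\sim\mu^{(p)}}\big[F(S\cup\{i\})-F(S\sm\{i\})\big].\]
The \emph{Banzhaf index} \citep{Ban65} is $\beta_i=\beta_i^{(1/2)}$. We call $2^{n-1}\beta$ the \emph{swing vector}. The \emph{Shapley-Shubik index} $\varphi_i$ \citep{SS54} is the expected increase in $F$ caused by voter $i$ when the voters arrive in uniformly random order. These indices sum to $1$, and $\varphi_i=\int_0^1\beta_i^{(p)}\,dp$ \citep{Owen72}.

We write $\one_S$ for the indicator vector of $S$, and set $\one=\one_N$, $\chi_S=2\one_S-\one$ and $w(S)=\sum_{i\in S}w_i$. Two sets are \emph{comparable} if one contains the other. A \emph{frame} is an antichain $\mc R\subseteq2^N$ closed under complementation. Outcomes on a frame can be set at will, as follows.

\begin{lemma}[Overriding]\label{lem:override}
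Let $G$ be a fractional rule, $\mc R$ a frame, and $\alpha:\mc R\to\{0,1\}$ neutral. Let $F$ equal $\alpha$ on $\mc R$, equal $1$ on strict supersets of members of $\mc R$, equal $0$ on strict subsets of members of $\mc R$, and equal $G$ elsewhere. Then $F$ is a fractional rule.
\end{lemma}
\begin{proof}
The cases are disjoint because $\mc R$ is an antichain, and neutrality is clear. Let $S\subsetneq T$. If $S$ contains a member of $\mc R$, then $F(T)=1$. If $T$ lies in a member of $\mc R$, then $F(S)=0$. Otherwise $F(S)\le G(S)\le G(T)\le F(T)$.
\end{proof}

We say that $F$ \emph{overrides} $G$ by $(\mc R,\alpha)$.

\subsection{Related Work}

The closest work is \citet{DMT26}. From it we take the model, the device of breaking Majority's ties with unions of cyclic orbits, and the use of neutrality to expose a parity obstruction. At powers of $2$, their Banzhaf-fair rules come from \citet{Mey95}. The stronger requirement that a transitive group preserve the rule is the subject of a conjecture of \citet{Isb60}, which we do not address.

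Designing a rule with given indices is known as the inverse power index problem. \citet{AE10} showed that many Banzhaf targets concentrated on few voters cannot even be approximated, and \citet{Kurz14} extended this to several other indices. For targets that are spread out, the limit theorem of \citet{Ney82} gives approximate Shapley-Shubik solutions. \citet{DDS12} give an approximation algorithm for weighted rules, and \citet{KN12} compute optimal Banzhaf solutions for small bodies. We know of no earlier characterization of exact attainability over a range like that of Theorem~\ref{thm:ss}.

Several of our tools are standard. Parity properties of swing vectors go back to \citet{DS79}. The link between beta integrals, binomial coefficients and $L_n$ appears in \citet{Nair82} and \citet{Far09}. Reserving a flexible structure to remove a final error is the absorption method of \citet{RRS06}, and our rounding step follows \citet{BF81}. Lemma~\ref{lem:corr} adapts an argument of \citet{GL94}, and Lemma~\ref{lem:fixed} is a case of the variational inequality of \citet{HS66}.

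\section{Shapley-Shubik Vectors are Admissible}

In this section $n\ge3$. For $1\le k\le n-1$ and $|S|=k$, define
\[c_k=\frac1{k\binom{n-1}k}=\int_0^1t^{k-1}(1-t)^{n-k-1}\,dt,\qquad v(S)=2c_k\Big(\one_S-\frac kn\one\Big).\]
We have $c_k=c_{n-k}$, so $v(N\sm S)=-v(S)$. Also
\begin{equation}\label{eq:rec}
k\,c_k=(n-k-1)\,c_{k+1}\qquad(1\le k\le n-2),
\end{equation}
so $c_k$ decreases for $k\le n/2$. To \emph{flip} a losing coalition $S\neq\emptyset$ is to make $S$ win and $N\sm S$ lose.

\begin{lemma}\label{lem:flip}
For every neutral $F$ with $F(\emptyset)=0$, monotone or not,
\[\varphi(F)=\frac1n\one+\frac12\sum_{S\ne\emptyset,N}F(S)\,v(S),\qquad 2^{n-1}\beta(F)=\sum_SF(S)\,\chi_S.\]
In particular, flipping $S$ adds $v(S)$ to $\varphi$ and adds $2\chi_S$ to the swing vector.
\end{lemma}
\begin{proof}
Let $|S|=k$ with $0<k<n$. The coefficient of $F(S)$ in $\varphi_i$ is $(k-1)!(n-k)!/n!=c_k(n-k)/n$ if $i\in S$. It is $-k!(n-k-1)!/n!=-c_kk/n$ if $i\notin S$. The set $N$ contributes $1/n$. The second formula is immediate from the definition of $\beta$.
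\end{proof}

\begin{proposition}\label{prop:nec}
For every voting rule $f$, the vector $\varphi(f)$ is admissible. The entries of its swing vector are even and congruent to each other modulo $4$.
\end{proposition}
\begin{proof}
Both claims hold for a dictatorship, and $f$ is reached from a dictatorship by flips. The numbers $c_k(n-k)/n$ and $c_kk/n$ are integrals over $[0,1]$ of integer polynomials of degree $n-1$, so they lie in $\frac1{L_n}\Z$. Likewise $c_k\in\frac1{L_{n-1}}\Z$. Hence the entries of $v(S)$ lie in $\frac2{L_n}\Z$, and their differences lie in $\frac2{L_{n-1}}\Z$. The entries of $2\chi_S$ are $\pm2$. So every flip preserves both claims.
\end{proof}

The next lemma shows that coalitions of moderate size already supply all the denominators. From now on, $k_0=\lceil n/3\rceil$.

\begin{lemma}\label{lem:gen}
The numbers $c_k$ with $k_0\le k\le n/2$ generate the additive group $\frac1{L_{n-1}}\Z$.
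\end{lemma}
\begin{proof}
They are unit fractions in this group, and $c_k=c_{n-k}$. So it suffices to show that each prime power $q=p^a\le n-1$ divides $k\binom{n-1}k$ for some $k\in[n/3,2n/3]$. Every positive integer up to $2n/3$ has a multiple in this interval, which settles the case $q\le2n/3$. If $q>2n/3$, choose $k$ in the interval divisible by $q/p$. Both $k$ and $n-1-k$ are less than $q$, while $q\le n-1$. By Legendre's formula, $p$ divides $\binom{n-1}k$.
\end{proof}

\section{A Construction of Nearly Fair Voting Rules}

In this section $n=2m=4u$ is a power of $2$, and $L=L_{n-1}$. We identify $N$ with $\Z/n\Z$. Let $P$ be the set of multiples of $4$, and let $y=\one_P-\frac14\one$. Our goal is the following.

\begin{theorem}\label{thm:constr}
If $n\ne8$, there is a voting rule with $\varphi=\frac1n\one\pm\frac2Ly$. Its gap is $2/L$.
\end{theorem}

\subsection{Seed Families}\label{sec:seeds}

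\begin{definition}
A \emph{seed family} is a collection $\mc S$ of sets of size at most $m$ such that the $n|\mc S|$ translates $R+s$ (for $R\in\mc S$, $s\in N$) are distinct, pairwise intersecting, and pairwise incomparable.
\end{definition}

\begin{lemma}\label{lem:seed}
For any seed family $\mc S$ and signs $\epsilon_R\in\{\pm1\}$, there is a voting rule with
\[\varphi=\frac1n\one+2c_m\,y+\sum_{R\in\mc S}\epsilon_R\,V(R),\qquad\text{where }V(R)=\sum_{s\in P}v(R+s).\]
\end{lemma}
\begin{proof}
We use repeatedly that the sum of $v$ over a translation-invariant family vanishes. Indeed, the sum is a constant vector whose entries add up to zero.

\paragraph{Breaking ties:} Start from Majority, and decide the sets of size $m$ as follows. Call $A$ \emph{antiperiodic} if $A+d=N\sm A$ for some $d$. The translation orbits of the other $m$-sets come in complementary pairs. Let one orbit of each pair win.

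For antiperiodic $A$, exactly one $d\in\{1,2,4,\dots,m\}$ satisfies $A+d=N\sm A$. The sets with a given $d$ correspond bijectively to the choices of the first $d$ entries $\sigma_0,\dots,\sigma_{d-1}$ of $\chi_A$. For $d\le2$, let $A$ win if $\sigma_0=1$. For $d\ge4$, let $A$ win if $\sigma_0\sigma_1\sigma_2=1$. This choice is neutral. The sum of $\chi_A$ over the winners is $(1,-1,1,-1,\dots)$ for $d=1$, is $(2,0,-2,0,\dots)$ for $d=2$, and is zero for each $d\ge4$. The total is $4y$. As $v(A)=c_m\chi_A$, the antiperiodic winners contribute $2c_my$ to the formula of Lemma~\ref{lem:flip}.

\paragraph{Planting the seeds:} The translates of the seeds and their complements form a frame. Override the rule above so that the translates lose. No antiperiodic set is affected. Otherwise some antiperiodic $A$ would contain a translate $R$ of a seed, and $R+d$ would be disjoint from $R$. The remaining winning sets form a translation-invariant family, so now $\varphi=\frac1n\one+2c_my$.

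By Lemma~\ref{lem:override}, we may flip any of the translates. If $\epsilon_R=1$, flip $R+s$ for all $s\in P$, which adds $V(R)$. If $\epsilon_R=-1$, flip $R+s$ for all $s\notin P$, which adds $-V(R)$.
\end{proof}

With no seeds, the gap is $2c_m=2^{-(1+o(1))n}$. Flips of $m$-sets change differences of indices by multiples of $2c_m$, and the gap cannot be $0$. So this is optimal among rules that only break Majority's ties.

The \emph{classes} are $P,P+1,P+2,P+3$, and the \emph{type} of $R$ is $(r_0,r_1,r_2,r_3)$ with $r_j=|R\cap(P+j)|$. If $|R|=k$, then $V(R)$ equals $2c_k(r_j-k/4)$ on class $j$. In particular,
\begin{equation}\label{eq:type}
V(R)=2z\,c_k\,y\qquad\text{if $R$ has type }(b+z,b,b,b).
\end{equation}
The translates of $R$ are distinct unless $R+m=R$. For $n\ge8$ this is impossible if the type has an odd entry.

We will choose seeds so that $\varphi=\frac1n\one+2\theta y$ with $\theta=\pm1/L$.

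\subsection{Seeds for Small Electorates}

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:constr} holds for $n=4,16,32$.
\end{lemma}
\begin{proof}
For $n=4$, use no seeds: $\theta=c_2=1/6=1/L$.

For $n=16$, we have $Lc_8=7$ and $Lc_7=8$. Use the single seed $\{0,1,2,3,6,7,9\}$ with sign $+1$. Every residue is a difference of two of its elements, so its translates intersect. Its type is $(1,2,2,2)$, so $L\theta=7-8=-1$.

For $n=32$, we have $Lc_{16}=15015$, $Lc_{15}=16016$, $Lc_{13}=26928$ and $Lc_{11}=77520$. Use the following seeds, where $Y$ ranges over any ten three-element subsets of $P+3$.
\[
\begin{array}{lcc}
\text{seed}&\text{type}&\text{sign}\\\hline
R_{11}=P\cup\{1,2,3\}&(8,1,1,1)&+\\
R_{13}=\{0,\dots,7\}\cup\{12,16,19,22,25\}&(4,3,3,3)&+\\
R_{15}=\{0,\dots,6\}\cup\{9,11,14,16,19,22,25,27\}&(3,4,4,4)&-\\
R_Y=(P\sm\{0\})\cup\{1,5,9,18,22,26\}\cup Y&(7,3,3,3)&-
\end{array}
\]
By \eqref{eq:type},
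\[L\theta=15015+7\cdot77520+26928+16016-40\cdot15015=-1.\]

It remains to check that this is a seed family. Every type has an odd entry. Different sets $R_Y$ are not translates of each other, since the translation would have to preserve $P\sm\{0\}$. Only $R_{11}$ contains a whole class, and every seed meets every class. This handles all pairs involving $R_{11}$.

The longest run of consecutive elements has length $8$ in $R_{13}$, length $7$ in $R_{15}$, and length at most $4$ in $R_Y$. This rules out containments. No seed omits $7$ consecutive residues, so translates of $R_{13}$ and $R_{15}$ meet all translates of seeds. Finally, two disjoint $16$-sets are complementary, and the type of $R_Y$ excludes this.
\end{proof}

\subsection{Seeds for Large Electorates}

Now let $u\ge16$, and put $g_k=(n-k)c_k=1/\binom{n-1}{k-1}$. We first solve the arithmetic problem.

\begin{lemma}\label{lem:digits}
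There are integers $t_{k_0},\dots,t_m$ with $|t_k|\le k/2$ for $k<m$, and $|t_m|\le2^n/(2u^5)$, such that
\[c_m+\sum_{k=k_0}^{m-1}t_kg_k+4t_mc_m=\pm\frac1L.\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the group generated by $g_{k_0},\dots,g_{m-1}$ and $4c_m$. It contains $g_m=mc_m$ and $nc_m$. By \eqref{eq:rec} it also contains $nc_k=g_k+g_{k+1}$ for $k_0\le k<m$. So $n/L\in\Gamma$ by Lemma~\ref{lem:gen}. The integer $Lc_m$ is odd, because the largest power of $2$ dividing $L$ is $m$. Hence $4/L\in\Gamma$. Choosing the sign congruent to $Lc_m$ modulo $4$ gives an integer solution.

We have $kg_k=(n-k)g_{k+1}$, and $g_m$ is a multiple of $4c_m$. So for $k=k_0,\dots,m-1$ in turn, we can reduce $t_k$ modulo $k$ and carry into $t_{k+1}$. This gives $|t_k|\le k/2$.

There are at most $2u/3$ such $k$, each less than $2u$. For each of them $g_k\le g_{k_0}\le3^{1-k_0}\le3^{1-4u/3}$. Also $1/c_m\le u2^{n-1}$, and $3^u\ge u^6$. Therefore
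\[|t_m|\le\frac12+\frac1{8c_m}\sum_{k=k_0}^{m-1}kg_k\le\frac12+\frac{u^32^n}{4\cdot3^{4u/3}}\le\frac{2^n}{2u^5}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:large}
Theorem~\ref{thm:constr} holds for $n\ge64$.
\end{lemma}
\begin{proof}
We realize each term of Lemma~\ref{lem:digits} by seeds of size $k$ carrying the sign of $t_k$.

\paragraph{Sizes below $m$:} For $k_0\le k<m$, write $k-u=r_1+r_2+r_3$ as evenly as possible. Then $2\le r_j\le\kappa u$, where $\kappa=5/16$ if $u=16$ and $\kappa=11/32$ if $u\ge32$. We take $|t_k|$ seeds of each of the types
\[(u,r_1,r_2,r_3),\qquad(u,r_2,r_3,r_1),\qquad(u,r_3,r_1,r_2).\]
For three seeds with these three types, the vectors $V(R)$ sum to $2g_ky$, as required.

Each such seed has the form $P\cup X$ and meets every class, so all their translates intersect. One translate can contain another only if their whole classes coincide. It is therefore enough to pick the sets $X$ in order of increasing size so that $X+m\ne X$, and so that $X$ contains no set $X'+s$ with $X'$ chosen earlier and $s\in P$.

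Pick $X$ uniformly among sets of the required type. It contains a fixed $j$-set with probability at most $\kappa^j$. There are at most $\frac32(u+j)$ earlier sets $X'$ of size $j$. So the second requirement fails with probability at most
\[\frac{3u}2\sum_{j=\lceil u/3\rceil}^{u-1}(u+j)\kappa^j.\]
For $u=16$ this is less than $24\cdot33\cdot(5/16)^6<0.74$. For $u\ge32$ it is at most $3u^2\kappa^{u/3}/(1-\kappa)<0.1$. The first requirement fails with probability at most $\prod_{j}\frac{r_j-1}{u-1}\le\kappa^3<0.05$. So a valid choice always exists.

\paragraph{Size $m$:} Let $h=u/2$. We take $|t_m|$ seeds of type $(h+3,h-1,h-1,h-1)$, from different translation orbits. Each has $V(R)=8c_my$ by \eqref{eq:type}. Since $\binom uh\ge2^u/\sqrt{2u}$ and $h\ge8$, we have $\binom u{h+3}\ge\frac13\binom uh\ge2^u/(2u)$ and $\binom u{h-1}\ge2^u/u$. An orbit contains at most $u$ sets of this type. So there are at least $2^n/(2u^5)$ orbits, which is enough.

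This type has odd entries, and it shows that no two translates of these seeds are complementary. These seeds meet every class and contain no class. Hence their translates meet, and do not contain, the translates of the smaller seeds. We have a seed family, and Lemma~\ref{lem:seed} applies with $\theta=\pm1/L$.
\end{proof}

Lemmas~\ref{lem:small} and~\ref{lem:large} together prove Theorem~\ref{thm:constr}.

\section{A Construction of Rules with Adjustable Power}\label{sec:adjust}

Throughout this section $N=\{1,\dots,n\}$, and $n$ exceeds a sufficiently large absolute constant. A set $S$ is \emph{central} if $k_0\le|S|\le n-k_0$. We build a family of fractional rules $F_w$ that depend continuously on weights $w$, and that can be rounded to voting rules with no error in the indices.

\subsection{An Absorbing Frame}

\begin{lemma}\label{lem:absorb}
There are a frame $\mc R$ of at most $e^{n/100}$ central sets and a neutral $\alpha:\mc R\to\{0,1\}$ with the following property. Let $f$ be a voting rule that agrees with $\alpha$ on $\mc R$, and in which all strict supersets of members of $\mc R$ win. Then:
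\begin{enumerate}
\item Every admissible $x$ with $\|x-\varphi(f)\|_\infty\le2nc_{k_0}$ is the Shapley-Shubik vector of a voting rule.
\item Every $s\in4\Z^n$ with $\|s-2^{n-1}\beta(f)\|_\infty\le e^{n/300}$ is the swing vector of a voting rule.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k_0\le k\le n/2$ and $i<n$, a \emph{$(k,i)$-switch} is a pair of sets $Q\cup\{i\}$, $Q\cup\{n\}$, where $Q\subseteq N\sm\{i,n\}$ has size $k-1$. Let $M=\lceil e^{n/200}\rceil$. We choose $2M$ switches for each $(k,i)$, and let $\mc R$ consist of their sets and the complements of those sets. Thus $|\mc R|\le8n^2M\le e^{n/100}$.

Choose the switches one at a time, with $Q$ uniformly random. The four sets arising from one switch are pairwise incomparable. A set of the new switch is comparable to an earlier member $R$ only if $Q\subseteq R$ or $R\sm\{i,n\}\subseteq Q$. Each of these events has probability at most $0.7^{n/3-2}$. By a union bound, we can keep $\mc R$ an antichain throughout.

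Let $\alpha$ make exactly one set of each switch win, with $M$ of the $(k,i)$-switches set each way. By Lemma~\ref{lem:override}, any neutral change of $f$ on $\mc R$ gives a voting rule. Reversing a $(k,i)$-switch adds $\pm2c_k(\one_{\{i\}}-\one_{\{n\}})$ to $\varphi$, and adds $\pm4(\one_{\{i\}}-\one_{\{n\}})$ to the swing vector, with the sign of our choice. We may also use a switch to change the outcome on just one of its sets (and on that set's complement). Below we use each switch at most once, and fewer than $M$ switches in total.

\paragraph{Item 1:} Let $z=x-\varphi(f)$, updated as we change $f$. By Proposition~\ref{prop:nec}, all entries of $z$ lie in a single coset of $\frac2{L_{n-1}}\Z$ in $\frac2{L_n}\Z$. If $n$ is not a prime power, these two groups are equal. If $n$ is a power of a prime $p$, the quotient has order $p$. In that case, flipping a $k_0$-set shifts the coset by $2/\big(n\binom{n-1}{k_0}\big)$, which is nonzero in the quotient because $n\nmid L_{n-1}$. So after fewer than $n$ flips, $z\in\frac2{L_{n-1}}\Z^n$ and $\|z\|_\infty\le4nc_{k_0}$.

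Fix $i<n$. By Lemma~\ref{lem:gen}, $z_i=2\sum_{k_0\le k\le n/2}t_kc_k$ with integers $t_k$. Using $(n-k)c_k=(k-1)c_{k-1}$ and carrying downward from the largest $k$, we arrange that $0\le t_k<n$ for all $k>k_0$. Then $|t_{k_0}|\le2n+n^2$, since $c_k\le c_{k_0}$. Reversing $|t_k|$ of the $(k,i)$-switches for each $k$ makes $z_i=0$. Doing so for all $i<n$ uses $O(n^3)$ switches. It also makes $z_n=0$, since the entries of $z$ sum to zero.

\paragraph{Item 2:} Let $z=s-2^{n-1}\beta(f)$. By Proposition~\ref{prop:nec}, after at most one flip we have $z\in4\Z^n$. Making a losing $(k_0+1)$-set $S$ win and a winning $k_0$-set $S'$ lose adds $4(\one_S-\one_{S'})$ to the swing vector, and so raises its sum by $4$. The opposite move lowers the sum by $4$. With $O(ne^{n/300})$ such moves we make the entries of $z$ sum to zero. Then $O(n^2e^{n/300})$ reversals make $z=0$.
\end{proof}

Fix such a pair $(\mc R,\alpha)$. Call a set \emph{typical} if it is central and comparable to no member of $\mc R$. For $p\in[0.4,0.5]$, a set drawn from $\mu^{(p)}$ is comparable to a given central set with probability at most $2\cdot0.6^{n/3}$. Combined with Hoeffding's inequality, this gives
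\begin{equation}\label{eq:typ}
\mu^{(p)}(S\text{ is not typical})\le e^{-n/200}\qquad\text{for }0.4\le p\le0.5.
\end{equation}

\subsection{Perturbed Weighted Majorities}

Under weighted majority, voters of tiny weight can be powerful, because they break the frequent ties among the heavy voters. We prevent this with a generic nonlinear perturbation.

For each nonempty $A\subseteq N$ we choose a function $\xi_A:2^A\to[-1,1]$ with $\xi_A(A\sm R)=-\xi_A(R)$, by induction on $\ell=|A|$. Consider an ordering of $A$, with initial segments $A_1\subset\dots\subset A_\ell=A$. Consider also distinct subsets $R_1,\dots,R_{2\ell}$ of $A$, no two of them complementary in $A$. Let $W\subseteq\R^{2\ell}$ be the span of the $2\ell-1$ vectors
\[\big(\one_{R_t}(i)-\tfrac12\big)_{t\le2\ell}\quad(i\in A),\qquad\big(\xi_{A_j}(R_t\cap A_j)\big)_{t\le2\ell}\quad(j<\ell).\]
This is a proper subspace, and the values $\xi_A(R_t)$ are independent parameters. There are finitely many orderings and lists, so we can choose $\xi_A$ with $(\xi_A(R_t))_t\notin W$ in every case. Let $\rho_0\in(0,1]$ be a lower bound on the $\ell_\infty$-distance from $(\xi_A(R_t))_t$ to $W$, over all $A$ and all cases. Put $\xi_\emptyset=0$ and
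\[\delta=n^{-2},\qquad\rho=\delta\rho_0/5,\qquad\eta=(\rho/n)^n,\qquad D=\{w\in\R^n:\ w_i\ge\eta,\ w(N)=1\}.\]

For $w\in D$, let $A(s)=\{i:w_i>s\}$, and define
\[\Phi_w(S)=w(S)-\frac12+\delta\int_0^1\xi_{A(s)}\big(S\cap A(s)\big)\,ds.\]
This is continuous in $w$ and satisfies $\Phi_w(N\sm S)=-\Phi_w(S)$. Adding a voter $i\notin S$ affects the integrand only for $s<w_i$, so
\begin{equation}\label{eq:step}
w_i/2\le\Phi_w(S\cup\{i\})-\Phi_w(S)\le2w_i.
\end{equation}
Let $G_w(S)$ be the point of $[0,1]$ nearest to $\frac12+2\Phi_w(S)/\eta$. Then $G_w$ is monotone and neutral, and
\begin{equation}\label{eq:near}
G_w(S)=1\ \text{ if }w(S)\ge\tfrac12+2\delta,\qquad G_w(S)=0\ \text{ if }w(S)\le\tfrac12-2\delta.
\end{equation}
To obtain $F_w$, first reset $G_w$ to $0$ on sets smaller than $k_0$ and to $1$ on their complements, and then override by $(\mc R,\alpha)$. So $F_w$ is a fractional rule, continuous in $w$. It equals $G_w$ on typical sets and follows Majority on non-central sets.

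\begin{lemma}[Exact Rounding]\label{lem:round}
Let $w\in D$. If $\varphi(F_w)$ is admissible, it is the Shapley-Shubik vector of a voting rule. If $s\in4\Z^n$ and $\|s-2^{n-1}\beta(F_w)\|_\infty\le e^{n/400}$, then $s$ is the swing vector of a voting rule.
\end{lemma}
\begin{proof}
A set with $0<F_w(S)<1$ is typical and has $|\Phi_w(S)|<\eta/4$. By \eqref{eq:step}, these sets form an antichain. So their strict supersets win and their strict subsets lose, and any neutral reassignment of their values is monotone.

Take one variable in $[0,1]$ for each complementary pair of these sets. Keeping the relevant index vector unchanged imposes $n$ linear equations. A vertex of the resulting nonempty polytope has at most $n$ fractional coordinates. Round these arbitrarily. By Lemma~\ref{lem:flip}, each entry of $\varphi$ moves by at most $2nc_{k_0}$, and each entry of the swing vector by at most $2n$. Now apply Lemma~\ref{lem:absorb}.
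\end{proof}

\subsection{Choosing the Weights}

A fixed-point argument gives weights that match any target, except at voters whose weight is the minimum $\eta$.

\begin{lemma}\label{lem:fixed}
Let $\psi$ be $\varphi$ or $\beta$, and let $x$ have positive entries. There are $w\in D$ and $\lambda\ge0$ such that $\psi_i(F_w)\ge\lambda x_i$ for all $i$, with equality whenever $w_i>\eta$.
\end{lemma}
\begin{proof}
Put $H_i(w)=\psi_i(F_w)/x_i$. By Brouwer's theorem, some $w\in D$ is the point of $D$ nearest to $w-H(w)$. Then $w$ minimizes the linear function $w'\mapsto\langle H(w),w'\rangle$ on $D$. Hence $w_i>\eta$ only if $H_i(w)$ equals $\lambda=\min_jH_j(w)$.
\end{proof}

The next two lemmas will be used to show that no weight equals $\eta$.

\begin{lemma}\label{lem:split}
Suppose some coordinate of $w\in D$ equals $\eta$. Then $N$ splits into nonempty sets $A$ and $B$ such that $w_i>\eta$ on $A$, $w(B)\le\rho$, and the following holds with $\ell=|A|$. There is a family $\mc E$ of at most $4\ell$ subsets of $A$ such that
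\[i\in B\ \text{ and }\ G_w(S\cup\{i\})\ne G_w(S\sm\{i\})\quad\Longrightarrow\quad S\cap A\in\mc E.\]
\end{lemma}
\begin{proof}
Relabel so that $w_1\ge\dots\ge w_n=\eta$, and put $w_{n+1}=0$ and $A_j=\{1,\dots,j\}$. Since $w_1\ge1/n$, some $\ell<n$ has $w_{\ell+1}\le(\rho/n)w_\ell$. Let $A=A_\ell$ and $B=N\sm A$, so that $w(B)\le\rho w_\ell$.

Let $\mc E$ consist of the sets $S\cap A$ with $|\Phi_w(S)|\le\rho w_\ell$. If $i\in B$ changes $G_w$ at $S$, then \eqref{eq:step} gives $|\Phi_w(S)|\le\eta/4+2w_i\le3w_{\ell+1}\le\rho w_\ell$. So $S\cap A\in\mc E$.

Suppose that $|\mc E|>4\ell$. Then $\mc E$ has members $R_1,\dots,R_{2\ell}$, no two complementary in $A$. Evaluate the formula
\[\Phi_w(S)=\sum_{j=1}^nw_j\big(\one_S(j)-\tfrac12\big)+\delta\sum_{j=1}^n(w_j-w_{j+1})\,\xi_{A_j}(S\cap A_j)\]
at sets $S$ witnessing these members. The terms with $j>\ell$ total at most $w(B)\le\rho w_\ell$ in absolute value. Therefore $\delta(w_\ell-w_{\ell+1})(\xi_A(R_t))_t$ is within $2\rho w_\ell$ of the subspace $W$. As $w_{\ell+1}\le w_\ell/2$, we get $\rho_0\le4\rho/\delta$, contrary to the choice of $\rho$.
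\end{proof}

\begin{lemma}\label{lem:corr}
For every $w\in D$,
\[\sum_iw_i\beta_i(F_w)\ge\frac{\|w\|_2}3\qquad\text{and}\qquad\sum_iw_i\varphi_i(F_w)\ge\frac{\|w\|_2^2}{60}.\]
\end{lemma}
\begin{proof}
Let $\frac12-\frac{\|w\|_2}{20}\le p\le\frac12$ and $S\sim\mu^{(p)}$. By \eqref{eq:typ} and \eqref{eq:near},
\begin{align*}
\frac14\sum_iw_i\beta_i^{(p)}&\ge p(1-p)\sum_iw_i\beta_i^{(p)}=\E\big[(w(S)-p)F_w(S)\big]\\
&\ge\E\big[(w(S)-\tfrac12)F_w(S)\big]\ge\E\big[(w(S)-\tfrac12)_+\big]-3\delta.
\end{align*}
At $p=1/2$, the last expectation is at least $\|w\|_2/(4\sqrt3)\ge\|w\|_2/7$, by Khintchine's inequality. Coupling $\mu^{(p)}$ below $\mu^{(1/2)}$ shows that passing to $p$ lowers it by at most $\frac12-p$. Since $\|w\|_2\ge n^{-1/2}$, we obtain
\[\sum_iw_i\beta_i^{(p)}\ge4\Big(\frac17-\frac1{20}\Big)\|w\|_2-12\delta\ge\frac{\|w\|_2}3.\]
Take $p=1/2$ for the first claim, and integrate over $p$ for the second.
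\end{proof}

\section{Existence of Voting Rules with Prescribed Power}

We now prove the three theorems of the introduction.

\subsection{Prescribed Shapley-Shubik Indices}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Put $K=1/x_{\max}$. Since $x_{\min}\le1/n$, the hypothesis gives $n\ge K\ge(\ln2)/\gamma$. So by taking $\gamma$ small, we may assume that $K$ and $n$ are large. Necessity is Proposition~\ref{prop:nec}.

For sufficiency, take $w$ and $\lambda$ from Lemma~\ref{lem:fixed}, and write $\varphi=\varphi(F_w)$. Summing over voters gives $\lambda\le1$. If all $w_i>\eta$, then $\varphi=x$, and Lemma~\ref{lem:round} finishes the proof. Suppose not, and take $A,B,\ell,\mc E$ from Lemma~\ref{lem:split}.

On $A$ we have $\varphi_i\le x_i\le1/K$. So Lemma~\ref{lem:corr} gives $\|w\|_2^2/60\le1/K+\rho\le2/K$. As $\frac12\le w(A)\le\sqrt\ell\,\|w\|_2$, it follows that
\begin{equation}\label{eq:apriori}
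\|w\|_2^2\le120/K,\qquad\ell\ge K/480.
\end{equation}
Also $\varphi(A)\le x(A)$, so
\begin{equation}\label{eq:lower}
\varphi(B)\ge x(B)\ge\frac{2|B|}n\,e^{-\gamma K}.
\end{equation}

We now bound $\varphi(B)$ from above. Order the voters at random, and let $S_j$ be the set of the first $j$. Then $\varphi(B)$ is the expected sum of $F_w(S_j)-F_w(S_{j-1})$ over the steps $j$ at which a voter of $B$ arrives. This sum is always at most $1$.

A fixed $t$-set lies in $S_{n-k_0}$ with probability at most $(2/3)^t$, and the same holds for $N\sm S_{k_0}$. So some central $S_j$ fails to be typical with probability at most $2|\mc R|(2/3)^{n/3}\le e^{-n/10}$. For each $R\in\mc E$, one of $R$ and $A\sm R$ has at least $\ell/2$ elements. So some central $S_j$ has $S_j\cap A\in\mc E$ with probability at most $4\ell(2/3)^{\ell/2}$.

Outside these two events, only the steps $j=k_0$ and $j=n-k_0+1$ can contribute. By \eqref{eq:near}, step $k_0$ contributes only if the arriving voter $i$ is in $B$ and $w(S_{k_0-1})\ge\frac12-2\delta-\rho\ge0.45$. Given $i$, the set $S_{k_0-1}$ is a uniform $(k_0-1)$-subset of $N\sm\{i\}$. A $0.4$-biased subset of $N\sm\{i\}$ has at least $k_0-1$ elements with probability at least $1/2$. By monotonicity, Hoeffding's inequality and \eqref{eq:apriori}, the conditional probability of $w(S_{k_0-1})\ge0.45$ is thus at most
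\[2\exp\big(-2(0.05)^2/\|w\|_2^2\big)\le2e^{-K/24000}.\]
Step $n-k_0+1$ is symmetric, by neutrality. Hence
\[\varphi(B)\le e^{-n/10}+4\ell(2/3)^{\ell/2}+\frac{4|B|}n\,e^{-K/24000}.\]
Compare this with \eqref{eq:lower}, and divide by $|B|/n=(n-\ell)/n\ge1/(\ell+1)$. We get
\[2e^{-\gamma K}\le ne^{-n/10}+4\ell(\ell+1)(2/3)^{\ell/2}+4e^{-K/24000}.\]
Since $n\ge K$ and $\ell\ge K/480$, the right side is at most $Ce^{-\gamma_0K}$ for absolute constants $C,\gamma_0>0$. As $K\ge(\ln2)/\gamma$, this is a contradiction for small $\gamma$.
\end{proof}

\subsection{Prescribed Banzhaf Indices}

\begin{proof}[Proof of Theorem~\ref{thm:bz}]
The case $n=1$ is trivial, so let $n\ge2$. Put $K=\|a\|_2^2/a_{\max}^2\le n$. Both $n$ and $a_{\max}$ are at most $e^{\gamma K}$. In particular $K\ge(\ln2)/\gamma$, so again $K$ and $n$ are large. Take $w$ and $\lambda$ from Lemma~\ref{lem:fixed} with target $a$, and write $\beta=\beta(F_w)$.

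Suppose some $w_i=\eta$, and take $A,B,\ell,\mc E$ from Lemma~\ref{lem:split}. For uniform $S$ we have $\beta_i=\E[(2F_w(S)-1)\chi_S(i)]$, so $\|\beta\|_2\le1$ by Bessel's inequality. Hence $\lambda\le1/\|a\|_2$, and $\beta_i\le\lambda a_{\max}\le K^{-1/2}$ on $A$. By Lemma~\ref{lem:corr},
\[\frac{\|w\|_2}4\le\frac{\|w\|_2}3-\rho\le\sum_{i\in A}w_i\beta_i\le\min\Big(\|w\|_2\sqrt{\ell/K},\ \lambda a_{\max}\Big).\]
Thus $\ell\ge K/16$, and $\lambda\ge1/(4\sqrt n\,a_{\max})\ge\frac14e^{-2\gamma K}$. For $i\in B$, Lemma~\ref{lem:split} and \eqref{eq:typ} now give
\[\tfrac14e^{-2\gamma K}\le\lambda\le\beta_i\le4\ell\,2^{-\ell}+2e^{-n/200}.\]
As in the previous proof, this is impossible for small $\gamma$.

So $\beta=\lambda a$, and $\lambda>0$ by Lemma~\ref{lem:corr}. The vector $s=4\lceil2^{n-3}\lambda\rceil a$ differs from $2^{n-1}\beta$ by at most $4a_{\max}\le4e^{\gamma n}\le e^{n/400}$ in each entry. By Lemma~\ref{lem:round}, it is the swing vector of a voting rule.
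\end{proof}

The exponential hypotheses of these two theorems cannot be improved beyond the value of the constant.

\begin{proposition}\label{prop:sharp}
Theorems~\ref{thm:ss} and~\ref{thm:bz} are both false for every $\gamma>\ln2$.
\end{proposition}
\begin{proof}
Let $n$ be large. A nonzero Shapley-Shubik index of a voting rule is at least $1/\big(n\max_k\binom{n-1}k\big)>2^{1-n}/n$. By the prime number theorem, $L_{n-1}=e^{(1+o(1))n}$. So we can choose a multiple $x_n$ of $2/L_{n-1}$ between $2^{-n}/n$ and $2^{1-n}/n$. Split $1-x_n$ among the other voters as evenly as possible, in multiples of $2/L_{n-1}$. Then $x$ is admissible and $x_{\max}\le1/(n-2)$. So $x$ meets the hypothesis of Theorem~\ref{thm:ss}, but is not attained.

Similarly, $a=(2^n,\dots,2^n,1)$ meets the hypothesis of Theorem~\ref{thm:bz}. It is not attained, since a swing vector has integer entries of size at most $2^{n-1}$.
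\end{proof}

\subsection{Fairest Voting Rules}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $n\notin\{2,4,8,\dots\}$, Theorem 1.1 of \citet{DMT26} gives a rule with gap $0$. For $n=2$, every voting rule is a dictatorship. If $n\ge4$ is a power of $2$, the uniform vector is not admissible. So by Proposition~\ref{prop:nec}, every gap is a positive multiple of $2/L_{n-1}$. For $n\ne8$, Theorem~\ref{thm:constr} attains $2/L_{n-1}$.

For $n=8$ we have $2/L_7=1/210$, and Lemma~\ref{lem:eight} below excludes this gap. To attain $1/105$, let three designated voters decide whenever they agree, and otherwise follow the majority of the other five. One of the five is pivotal exactly when the third of them to arrive has designated voters on both sides. This has probability $1-2\cdot\frac{3\cdot4\cdot5}{6\cdot7\cdot8}=\frac9{14}$. The indices are therefore $9/70$ and $5/42$, which differ by $1/105$.
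\end{proof}

\subsubsection{The Exceptional Case of Eight Voters}

\begin{lemma}\label{lem:eight}
No voting rule on $8$ voters has gap $1/210$.
\end{lemma}
\begin{proof}
Suppose $f$ has this gap. By Proposition~\ref{prop:nec}, the numbers $420\varphi_i$ are integers. They sum to $420$ and take two values differing by $2$. So either six of them equal $52$ and two equal $54$, or six equal $53$ and two equal $51$.

\paragraph{No pair wins:} Suppose $\{1,2\}$ wins. Another voter can be pivotal only by arriving between $1$ and $2$. Fix the order of the other six, and fix $a\in\{1,2\}$. There is at most one $j$ for which $a$ wins with the first $j$ of them but not with the first $j-1$. The probability that the $j$-th of them arrives after $a$ and before the other member of the pair is $j(7-j)/56\le12/56$. So $\varphi_1+\varphi_2\ge4/7$, a contradiction.

\paragraph{Bounds on degrees:} Let there be $t$ winning triples. Let $d_i$ of them contain voter $i$, and put $e_i=t-d_i$. Let $b_i$ count the losing triples $S\not\ni i$ for which $S\cup\{i\}$ wins. By neutrality, $i$ swings $d_i,b_i,b_i,d_i$ coalitions of sizes $2,3,4,5$ respectively. Hence
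\[420\varphi_i=5d_i+3b_i.\]
It follows that two voters have $d_i\equiv0\pmod3$, and the other six have a common nonzero residue.

Define the \emph{link} of $i$ to be the set of pairs that form a winning triple with $i$. Within $N\sm\{i\}$, let $U_i$ count the triples containing a pair of the link, and let $U_i'$ count the four-element sets containing a winning triple. Then
\begin{equation}\label{eq:eight}
U_i-e_i\ \le\ b_i\ \le\ 35-e_i-U_i'.
\end{equation}
For the upper bound, note that if $S$ is counted by $b_i$, then both $S$ and its complement in $N\sm\{i\}$ lose. The Kruskal--Katona theorem (Appendix~\ref{app}) gives
\begin{align*}
U_i&\ge12,\ 14,\ 15,\ 19&&\text{when }d_i\ge3,\ 4,\ 5,\ 7,\\
U_i'&\ge13,\ 15,\ 16,\ 20&&\text{when }e_i\ge6,\ 7,\ 8,\ 13,
\end{align*}
respectively. If $d_i\ge7$, then $b_i\le6$, so $e_i\ge19-b_i\ge13$. This forces $b_i\le15-e_i\le b_i-4$, which is absurd. For smaller degrees, \eqref{eq:eight} gives the following constraints on $t$.
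\[
\begin{array}{c|ccccccc}
d_i&0&1&2&3&4&5&6\\\hline
b_i&17,18&16&14&12,13&11&9&7,8\\
t&\le5&\le7&\le8&\le10&7\text{ to }12&\ge11&\ge13
\end{array}
\]

\paragraph{The possible degree sequences:} Since $\sum_id_i=3t$, nine sequences remain. With exponents denoting repetition, they are
\begin{gather*}
(2^6,3,0),\quad(2^6,3,3),\quad(5^6,6,6),\quad(1^6,0,0),\quad(4^6,3,3),\\
(2^6,0,0),\quad(1^6,3,0),\quad(1^6,3,3),\quad(4^3,1^3,3,3).
\end{gather*}
Winning triples intersect, so $\sum_i\binom{d_i}2\ge\binom t2$. Equality holds only if any two of them share exactly one voter. The five sequences in the first row violate this inequality. We treat the others in turn.
\begin{itemize}
\item For $(2^6,0,0)$, equality holds. So a voter of degree $0$ has $U_i'=16$, and $b_i\le15$. But $b_i\ge17$.
\item For $(1^6,3,0)$, the link of the voter of degree $3$ consists of three disjoint pairs. So $b_i\ge U_i=15$. But $b_i\le13$.
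\item For $(1^6,3,3)$, equality holds. But the two voters of degree $3$ lie together in at least two of the four triples.
\item For $(4^3,1^3,3,3)$, take a winning triple $\{h,i,j\}$ with $d_h=1$. It meets the other six, so $d_i=d_j=4$ and no other winning triple contains both $i$ and $j$. Thus $\{h,j\}$ is disjoint from the other three pairs in the link of $i$. This gives $U_i\ge5+12$, and so $b_i\ge14$. But $b_i=11$.\qedhere
\end{itemize}
\end{proof}

\appendix
\section{Standard Inequalities}\label{app}

\begin{theorem}[\citealp{Hoe63}]
If $w_i\ge0$, $S\sim\mu^{(p)}$ and $s>0$, then each of the events $w(S)\ge p\,w(N)+s$ and $w(S)\le p\,w(N)-s$ has probability at most $\exp(-2s^2/\|w\|_2^2)$.
\end{theorem}

\begin{theorem}[Khintchine's Inequality]
If $X=\sum_iw_i\sigma_i$ for independent uniform signs $\sigma_i$, then $\E|X|\ge\|w\|_2/\sqrt3$.
\end{theorem}

This form follows from H\"older's inequality and the bound $\E X^4\le3\|w\|_2^4$.

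\begin{theorem}[\citealp{Kru63,Kat68}]
Let $\mc F$ be a family of $\binom{a_k}k+\binom{a_{k-1}}{k-1}+\dots+\binom{a_s}s$ sets of size $k$, where $a_k>\dots>a_s\ge s\ge1$. Then at least $\binom{a_k}{k-1}+\dots+\binom{a_s}{s-1}$ sets of size $k-1$ are contained in members of $\mc F$.
\end{theorem}

In Lemma~\ref{lem:eight} this is applied to complements within a seven-element set, with $k=5$ for $U_i$ and $k=4$ for $U_i'$.

\end{document}
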